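# Adjoining ramified roots to arbitrary commutative ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson adjoins an $n$-th root of a unit $\alpha$ to an $E_\infty$-ring $R$, provided a lifting problem for $\mathfrak{gl}_1R$ has a solution. We prove an unconditional version. For every finite $k$ there is an explicit integer $m$, depending only on $k$ and $n$, such that $R[\sqrt[n]{m\alpha}]$ exists as an $E_k$-$R$-algebra for every $R$ and every unit $\alpha$. For $p$-local $R$, the element $\alpha$ need not be a unit, and $m$ is a power of $p$ independent of $n$. Over $\mathbb Z_{(p)}$-algebras and truncated rings we obtain $E_\infty$-algebras. We also show that, for every $k$, every number field has an order that lifts to an $E_k$-ring over the sphere. The exponents of $p$ in these results are linear in $k$, and we prove that linear growth is necessary.

## 1. Introduction

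Let $R$ be an $E_\infty$-ring and let $B$ be a commutative $\pi_0R$-algebra that is free as a module. An **$E_k$-realization** of $B$ over $R$ is an $E_k$-$R$-algebra $X$, free as an $R$-module on generators of degree $0$, with $\pi_0X\cong B$ as $\pi_0R$-algebras. Then $\pi_*X\cong\pi_*R\otimes_{\pi_0R}B$. We say that $R[\sqrt[n]{a}]$ *exists as an $E_k$-algebra* if $\pi_0R[y]/(y^n-a)$ has an $E_k$-realization.

Write $\mathbb S[t]=\Sigma^\infty_+\mathbb N$. An element $a\in\pi_0R$ is **$E_k$-strict** if some $E_k$-ring map $\mathbb S[t]\to R$ sends $t$ to $a$.

### Previous results

* Étale algebras have $E_\infty$-realizations [HA, Theorem 7.5.0.6]. This covers $R[\sqrt[n]{a}]$ when $na$ is a unit.
* Lawson [La] constructs $R[\sqrt[n]{\alpha}]$ for a unit $\alpha$ from a lift of the corresponding map $\mathbb Z/n\to\Sigma\pi_0\mathfrak{gl}_1R$ to $\Sigma\mathfrak{gl}_1R$. He also observes that roots of $E_\infty$-strict elements can be adjoined. He obtains ramified examples over $\tau_{\le1}\mathbb S_{(2)}$, and proposes $E_k$-variants and non-units as further directions.
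* Ausoni, Bayındır and Moulinos [ABM] adjoin roots as $E_1$-rings under a strictness hypothesis, which holds for $E_2$-rings with even homotopy.
* Burklund [Bu] proves that $\mathbb S/p^N$ is an $E_k$-ring for $N\ge k+1$ if $p$ is odd, and for $N\ge\frac32(k+1)$ if $p=2$. More generally, $R/v^{k+1}$ is $E_k$ if $R/v$ has a unital multiplication.
* Over the sphere there are strong negative results. The ring $\mathbb Z[i]$ has no realization [SVW]. The same method rules out $E_1$-lifts of the ring of integers of any ramified $p$-adic field [Ra]. Using the $\delta$-structures of [CNY], Szafarczyk [Sz] shows that no order $\mathbb Z[mi]$ has an $E_\infty$-realization, and asks about general orders.

### New results

For a prime $p$, put $q=2p-2$ and

$$M_p(k)=k+\Big\lceil\frac kq\Big\rceil,\qquad N_p(k)=k+\Big\lceil\frac{k+2}q\Big\rceil .$$

**Theorem A (roots).** Let $R$ be an $E_\infty$-ring, $1\le k<\infty$ and $n\ge2$.

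1. Let $m\ne0$ be an integer divisible by $p^{N_p(k+1)}$ for every prime $p\mid mn$. Then $R[\sqrt[n]{m\alpha}]$ exists as an $E_k$-algebra for every unit $\alpha\in\pi_0R$.
2. If $R$ is $p$-local, then $R[\sqrt[n]{a}]$ exists as an $E_k$-algebra for every $a\in p^{N_p(k+1)}\pi_0R$. The cofiber $R/a$ is also an $E_k$-$R$-algebra.
3. Let $R$ be $p$-local and put $L=N_p(k+1)+M_p(k(n-1))$. If $c_i\in p^{iL}\pi_0R$, then $\pi_0R[y]/(y^n+c_1y^{n-1}+\dots+c_n)$ has an $E_k$-realization. Thus $p^L$ times a root of any monic polynomial of degree $n$ can be adjoined.
4. $R[\sqrt[n]{a}]$ exists as an $E_\infty$-algebra for each element $a$ appearing in parts (2) and (3) of Theorem B.

Proposition 6.3 extends part (2) to nonzero degrees and to symmetric monoidal $\infty$-categories. The main step is that strictness, which is a hypothesis in earlier work, follows from divisibility.

**Theorem B (strictness).** Let $R$ be a $p$-local $E_\infty$-ring and $x\in\pi_0R$.

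1. For $1\le k<\infty$ and $N\ge N_p(k)$, the element $p^Nx$ is $E_k$-strict. If $x$ comes from $\mathbb Z_{(p)}$, then $N\ge M_p(k)$ suffices.
2. If $R$ is an $E_\infty$-$\mathbb Z_{(p)}$-algebra, then $c+px$ is $E_\infty$-strict for every $c\in\mathbb Z_{(p)}$.
3. Let $d\ge0$ and suppose $\pi_iR=0$ for $i>d$. If $pN>1+(d+1)(1+1/q)$, then $p^Nx$ is $E_\infty$-strict.

An $E_\infty$-map out of $\mathbb S[t]$ that sends $t$ to a unit extends to $\mathbb S[t^{\pm1}]$. So (2) solves Lawson's lifting problem, for all $n$, for every unit of the form $c+px$ in a $\mathbb Z_{(p)}$-algebra.

**Theorem C (orders).** Let $1\le k<\infty$.

1. Let $B$ be a commutative $\mathbb Z_{(p)}$-algebra with a basis containing $1$, of any rank. For $N\ge M_p(k)$, the subring $\mathbb Z_{(p)}+p^NB$ has an $E_k$-realization over $\mathbb S_{(p)}$.
2. Let $K$ be a number field and let $m=\prod p^{M_p(k)}$, the product being over the primes ramified in $K$. Then $\mathbb Z+m\mathcal O_K$ has an $E_k$-realization over $\mathbb S$.

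Neither the powers of $p$ nor the finiteness of $k$ can be dropped.

**Theorem D (lower bounds).**

1. Let $0\ne a\in\mathbb Z_{(p)}$ with $n\nmid v_p(a)$. If $\mathbb S_{(p)}[\sqrt[n]{a}]$ exists as an $E_k$-algebra, then $v_p(a)\ge\lfloor k/2\rfloor$.
2. Suppose every prime of the number field $K$ above $p$ is ramified. There is a constant $c$, independent of $k$, such that any order of index $m$ in $\mathcal O_K$ with an $E_k$-realization over $\mathbb S$ satisfies
$$[K:\mathbb Q]\,v_p(m)\ge\lfloor k/2\rfloor-c.$$
For $K=\mathbb Q(i)$ and $p=2$, one can take $c=1$.

Consequently the best exponent in Theorem A(2) lies between $\lfloor k/2\rfloor-1$ and $N_p(k+1)$. These bounds differ asymptotically by a factor of at most $3$. We do not determine the exact exponent. For a Galois field $K\ne\mathbb Q$, the least index of an $E_k$-realizable order is $e^{\Theta(k)}$.

For example, $\mathbb Z[2^Ni]$ has an $E_k$-realization over $\mathbb S$ when $k\le\frac43N-1$, and has none when $k\ge4N+4$. In particular, $\mathbb S[4i]$ exists as an $E_1$-ring and $\mathbb S[8i]$ as an $E_3$-ring.

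### Method

Following Burklund [Bu], we use $E_k$-cell structures to place obstructions above the Adams vanishing line. For a general element $x$ this is not enough, because the free $E_\infty$-ring on $x$ contains the homology of all symmetric groups, whose torsion is unbounded. We deal with that homology by divided powers (Proposition 4.1). The vanishing line then carries the resulting map from $\mathbb Z_{(p)}$ to the sphere.

In §§2–5 all spectra are $p$-local. We write $S=\mathbb S_{(p)}$ and $\Lambda=\mathbb Z_{(p)}$, and identify rings with their Eilenberg–Mac Lane spectra. A spectrum is *$d$-connective* if its homotopy vanishes below degree $d$.

## 2. Attaching cells by weight

"Graded" means $\mathbb N$-graded, and the grading is called *weight*. We write $C(w)$ for $C$ placed in weight $w$. Fix $1\le k\le\infty$.

Let $T$ be a graded $E_\infty$-ring with $T_0=P$ connective. A graded $E_k$-$T$-algebra $X$ is *connected* if $P\to X_0$ is an equivalence. Given $w\ge1$ and a $P$-module map $c:C\to X_w$, let $X/\!/c$ be the pushout of $E_k$-$T$-algebras

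$$T\xleftarrow{\ 0\ }\mathrm{Free}_T\big(T\otimes_PC(w)\big)\xrightarrow{\ c\ }X .$$

If $X$ is connected, this leaves weights below $w$ unchanged, and

$$(X/\!/c)_w\simeq\operatorname{cofib}(c).\tag{2.1}$$

To see this, consider the natural map $\operatorname{cofib}(T\otimes_PC(w)\to X)\to X/\!/c$. Both sides preserve sifted colimits in the pair $(X,c)$. By the monadic resolution, we may assume that $X$ is free on $T\otimes_P(M\oplus C(w))$, where $M$ has positive weights and $c$ is the inclusion. Then $X/\!/c$ is free on $T\otimes_PM$. The formula for a free algebra shows that the map is an equivalence in weights $\le w$.

Now take $T=P$, and let $A$ be a connected graded $E_k$-$P$-algebra. Define algebras over $A$ by

$$A^{(0)}=P,\qquad C_w(A)=\operatorname{fib}\big(A^{(w-1)}_w\to A_w\big),\qquad A^{(w)}=A^{(w-1)}/\!/c_w,$$

where $c_w$ is the fiber inclusion. By (2.1), $A^{(w)}\to A$ is an equivalence in weights $\le w$. Hence $A=\operatorname{colim}A^{(w)}$.

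**Lemma 2.1.** Let $Y\to Z$ be a map of graded $E_k$-$P$-algebras.

1. A map $A^{(w-1)}\to Y$ extends to $A^{(w)}$ if and only if the composite $C_w(A)\to Y_w$ is null.
2. If $[C_w(A),\operatorname{fib}(Y_w\to Z_w)]_P=0$ for all $w\ge1$, then every map $A\to Z$ lifts to $Y$.

*Proof.* By the pushout, extensions correspond to nullhomotopies of that composite. This proves (1). For (2), suppose a lift is given on $A^{(w-1)}$. We then have a map $C_w(A)\to Y_w$ with a nullhomotopy of its image in $Z_w$, that is, a map to the fiber. A nullhomotopy of this last map extends the lift to $A^{(w)}$. ∎

Let $Q$ denote the derived indecomposables of an augmented $E_k$-$P$-algebra. This functor preserves colimits and sends a free algebra to its generators. Therefore

$$Q(A)_w\simeq\Sigma C_w(A).$$

We use the standard computation of $Q$ by iterated bar constructions ([BM1], [BM2], [GKRW, §13]; see also [Bu, Appendix A]). In positive weights,

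$$Q(A)\simeq\Sigma^{-k}\mathrm{Bar}^{(k)}A\quad(k<\infty),\qquad Q(A)\simeq\operatorname*{colim}_j\Sigma^{-j}\mathrm{Bar}^{(j)}A\quad(k=\infty).\tag{2.2}$$

Say that a $P$-module has *dimension $\le d$* if it has a finite filtration whose quotients are $i$-fold suspensions of free modules with $i\le d$. Every map from such a module to a $(d+1)$-connective module is null. Dimension bounds add under tensor products.

**Lemma 2.2.** If $k<\infty$ and each $A_w$ is a free $P$-module, then $C_w(A)$ has dimension $\le k(w-1)-1$.

*Proof.* We show by induction on $j\le k$ that $(\mathrm{Bar}^{(j)}A)_w$ has dimension $\le jw$. The case $j=0$ is the hypothesis. Put $A'=\mathrm{Bar}^{(j)}A$. The skeletal filtration of $(\mathrm{Bar}\,A')_w$ is finite, and its quotients are sums of terms

$$\Sigma^rA'_{w_1}\otimes_P\dots\otimes_PA'_{w_r},\qquad w_i\ge1,\quad \textstyle\sum w_i=w .$$

Each term has dimension $\le r+jw\le(j+1)w$. This completes the induction, and $C_w(A)\simeq\Sigma^{-k-1}(\mathrm{Bar}^{(k)}A)_w$ by (2.2). ∎

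For $w\ge2$, put $g_w=\gcd\{\binom wi:0<i<w\}$. The next argument goes back to Dold and Puppe [DP].

**Lemma 2.3.** Let $k=\infty$, $P=S$ and $A=S[t]$, with $t$ in weight $1$. For $w\ge2$, multiplication by $g_w$ is null on the $\Lambda$-module $\Lambda\otimes C_w(A)$. In particular, $C_w(A)=0$ for $1<w<p$.

*Proof.* The derived symmetric algebra functor takes suspensions to bar constructions. So

$$\Lambda\otimes(\mathrm{Bar}^{(j)}A)_w\simeq L\mathrm{Sym}^w(\Sigma^j\Lambda).$$

For $0<i<w$, comultiplication followed by multiplication,

$$\mathrm{Sym}^w\to\mathrm{Sym}^i\otimes\mathrm{Sym}^{w-i}\to\mathrm{Sym}^w,$$

is multiplication by $\binom wi$. The derived middle term, evaluated on $\Sigma^j\Lambda$, is $2j$-connective. Hence $g_w$ kills the homotopy of $L\mathrm{Sym}^w(\Sigma^j\Lambda)$ below degree $2j$. By (2.2), it kills all homotopy groups of $\Lambda\otimes C_w(A)$. A complex over the principal ideal domain $\Lambda$ is the sum of its shifted homology groups, so the first claim follows.

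For $1<w<p$, the integer $g_w$ divides $w$ and is a unit in $\Lambda$. A bounded below $p$-local spectrum with no homology is zero. ∎

## 3. A filtration of the sphere

Regard $(\mathbb N,\ge)$ as a symmetric monoidal category under addition, with an arrow $b\to b'$ when $b\ge b'$. The following filtration is the usual filtered model of the $\mathbb F_p$-synthetic sphere; compare [GIKR] and [Ps].

**Proposition 3.1.** There is a lax symmetric monoidal functor $b\mapsto\Gamma^b$ from $(\mathbb N,\ge)$ to connective $p$-local spectra such that:

1. $\Gamma^0=S$, and $\pi_0\Gamma^b\to\pi_0S$ is injective with image $p^b\Lambda$;
2. if $d\ge0$ is an integer and $b>d(1+1/q)$, then $\tau_{\ge1}\Gamma^b$ is $d$-connective.

*Proof.* Put

$$\widehat\Gamma^b=\operatorname{Tot}\big(\tau_{\ge b}(\mathbb F_p^{\otimes(\bullet+1)})\big).$$

The Whitehead tower of an $E_\infty$-ring is lax symmetric monoidal in $b$, naturally in the ring. Hence so is $\widehat\Gamma$. We have $\widehat\Gamma^0=\mathbb S^\wedge_p$.

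The spectral sequence of the totalization has

$$E_2^{s,t}=\begin{cases}\operatorname{Ext}^{s,t}_{\mathcal A}(\mathbb F_p,\mathbb F_p)&t\ge b,\\0&t<b,\end{cases}$$

where $\mathcal A$ is the Steenrod algebra. These groups are finite, so the spectral sequence converges strongly to $\pi_{t-s}\widehat\Gamma^b$. It vanishes in negative stems.

In stem $0$ it has one copy of $\mathbb F_p$ for each $s\ge b$. This maps isomorphically to the group detecting $p^s$ in the Adams spectral sequence, which is the case $b=0$. So it is not hit by a differential, and $\pi_0\widehat\Gamma^b$ maps isomorphically onto $p^b\mathbb Z_p$.

The vanishing theorem of Adams and Liulevicius ([Ad], [Li]; see also the statement in [Ma]) gives

$$\operatorname{Ext}^{s,t}_{\mathcal A}(\mathbb F_p,\mathbb F_p)=0\qquad\text{for }0<s<t<(2p-1)s-3.$$

So a nonzero group in stem $i=t-s>0$ has $s\le(i+3)/q$. If also $i\le d-1$, then

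$$t\le d-1+\frac{d+2}q\le d\Big(1+\frac1q\Big),$$

because $q\ge2$. This proves (2) for $\widehat\Gamma$.

Finally, set $\Gamma^b=\widehat\Gamma^b\times_{\mathbb S_p^\wedge}S$, a pullback of lax symmetric monoidal functors. The cofiber of $S\to\mathbb S_p^\wedge$ is the discrete spectrum $\mathbb Z_p/\Lambda$. So the positive homotopy groups are unchanged. The map $p^b\mathbb Z_p\to\mathbb Z_p/\Lambda$ is onto with kernel $p^b\Lambda$, which gives connectivity and (1). ∎

Graded $E_\infty$-rings are the lax symmetric monoidal functors from the discrete monoid $\mathbb N$ to spectra [HA, §2.2.6]. We use two consequences.

First, let $b:\mathbb N\to\mathbb N$ satisfy $b(0)=0$ and $b(i+j)\le b(i)+b(j)$. Then $T_w=\Gamma^{b(w)}$ is a graded $E_\infty$-ring. It has a graded $E_\infty$-map $T\to S[t]$ that identifies

$$\pi_0T=\bigoplus_wp^{b(w)}\Lambda\,t^w\subset\Lambda[t].\tag{3.1}$$

Second, graded $E_\infty$-rings $X$ and $Y$ have a weightwise product $X\circ Y$, with $(X\circ Y)_w=X_w\otimes Y_w$. It is again a graded $E_\infty$-ring, and $S[t]\circ Y\simeq Y$.

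## 4. Proof of Theorem B

Let $F$ be the free graded $p$-local $E_\infty$-ring on a class $x$ of degree $0$ and weight $1$. Thus $F_w=S\otimes(B\Sigma_w)_+$ is connective. Let

$$D=\bigoplus_w\Lambda\cdot u^w/w!\ \subset\ \mathbb Q[u]$$

be the divided power algebra on a generator $u$ of degree $0$ and weight $1$.

**Proposition 4.1.** There is a graded $E_\infty$-map $S[t]\to D\circ F$ sending $t$ to $u\otimes x$.

*Proof.* Let $D^{[w]}\subset D$ be the $\Lambda$-subalgebra generated by the weights $\le w$. We have

$$\frac{u^i}{i!}\cdot\frac{u^{w-i}}{(w-i)!}=\binom wi\frac{u^w}{w!}.$$

Hence, for $w\ge2$,

$$D^{[w-1]}_w=g_wD_w,\qquad D^{[w]}_w=D_w.\tag{4.1}$$

Apply §2 to $A=S[t]$ with $k=\infty$. We construct compatible maps $f_w:A^{(w)}\to D^{[w]}\circ F$. The algebra $A^{(1)}$ is free on $t$, and we let $f_1(t)=u\otimes x$.

Suppose $f_{w-1}$ is given, and compose it with $D^{[w-1]}\circ F\to D^{[w]}\circ F$. By Lemma 2.1(1), the obstruction to extending over $A^{(w)}$ is the composite

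$$C_w(A)\to D_w^{[w-1]}\otimes F_w\to D_w^{[w]}\otimes F_w .$$

By (4.1), the second arrow is isomorphic to multiplication by $g_w$ on $\Lambda\otimes F_w$. So the obstruction is $g_w$ times an element of

$$[C_w(A),\Lambda\otimes F_w]=[\Lambda\otimes C_w(A),\Lambda\otimes F_w]_\Lambda .$$

Lemma 2.3 shows that $g_w$ kills this group. Thus $f_w$ exists, and we take the colimit over $w$. ∎

For an integer $N\ge1$, define

$$b(w)=Nw-v_p(w!).$$

This function is subadditive, since $i!\,j!$ divides $(i+j)!$. For $w\ge1$, Legendre's inequality $v_p(w!)\le(w-1)/(p-1)$ gives

$$b(w)\ge N+\Big(N-\frac2q\Big)(w-1).\tag{4.2}$$

Let $T_w=\Gamma^{b(w)}$. By (3.1), $\pi_0T=D$ with $u=p^Nt$. We obtain graded $E_\infty$-maps

$$S[t]\xrightarrow{\ f\ }D\circ F\xleftarrow{\ \pi\ }T\circ F\longrightarrow S[t]\circ F=F,\tag{4.3}$$

where $f$ is given by Proposition 4.1. The fiber of $\pi$ in weight $w$ is $\tau_{\ge1}T_w\otimes F_w$. A lift of $f$ along $\pi$ gives a map $S[t]\to F$ sending $t$ to $p^Nx$.

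**Proof of B(1).** Let $N\ge N_p(k)$. Then $N-2/q\ge k(1+1/q)$, so (4.2) gives

$$b(w)>k(w-1)(1+1/q)\qquad(w\ge1).$$

By Proposition 3.1, the fiber of $\pi$ in weight $w$ is $k(w-1)$-connective. Regard $S[t]$ as an $E_k$-algebra. By Lemma 2.2, $C_w(S[t])$ has dimension $\le k(w-1)-1$. So Lemma 2.1(2) provides an $E_k$-lift of $f$. We have constructed a graded $E_k$-map

$$S[t]\to F,\qquad t\mapsto p^Nx.\tag{4.4}$$

Forget the grading and compose with the $E_\infty$-map $F\to R$ classifying the given element of $\pi_0R$.

Now suppose $x\in\Lambda$ and $N\ge M_p(k)$. Use instead $T'_w=\Gamma^{Nw}$, for which $\pi_0T'=\Lambda[u]$. Since $Nw>k(w-1)(1+1/q)$, the same argument lifts the map $S[t]\to\Lambda[u]$, $t\mapsto xu$, to an $E_k$-map $S[t]\to T'$. Compose with $T'\to S[t]\to S\to R$, where the middle map sends $t$ to $1$. ∎

**Proof of B(2).** Taking $N=1$ embeds $D$ in $\Lambda[t]$ with $u=pt$. We get an $E_\infty$-map

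$$S[t]\xrightarrow{f}D\circ F\to\Lambda[t]\circ F=\Lambda\otimes F\to R$$

sending $t$ to $px$. Extend it to a $\Lambda$-algebra map $\Lambda[t]\to R$. Then precompose with the $E_\infty$-map $S[t]\to\Lambda[t]$ given by $t\mapsto c+t$. ∎

**Proof of B(3).** Apply $\tau_{\le d}$ weightwise to the last three rings in (4.3). We check the hypothesis of Lemma 2.1(2), with $k=\infty$, for the map $\tau_{\le d}\pi$.

* For $w=1$, we have $C_1=\Sigma^{-1}S$, and the fiber is connective.
* For $1<w<p$, we have $C_w=0$ by Lemma 2.3.
* For $w\ge p$, (4.2) gives $b(w)\ge pN-1>(d+1)(1+1/q)$. The fiber of $\pi$ is therefore $(d+1)$-connective, and $\tau_{\le d}\pi$ is an equivalence in weight $w$.

We obtain an $E_\infty$-map $S[t]\to\tau_{\le d}F$ with $t\mapsto p^Nx$. The classifying map $F\to R$ factors through $\tau_{\ge0}R$, and hence through $\tau_{\le d}F$. ∎

## 5. Realizing rescaled algebras

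Let $P=S[t_1,\dots,t_r]$ with $r\ge0$, placed in weight $0$. Put $\bar P=\pi_0P=\Lambda\otimes P$.

**Proposition 5.1.** Let $1\le k<\infty$ and $h\ge1$. Let $B$ be a commutative $\bar P$-algebra with a multiplicative filtration by submodules

$$\bar P=B_0\subset B_1\subset\dots\subset B_h=B_{h+1}=\dots=B$$

whose quotients are free. Suppose there is a graded $E_k$-$P$-algebra $H$, free over $P$ in each weight, with $\pi_0H\cong\operatorname{gr}B$ as graded $\bar P$-algebras. If $N\ge M_p(kh)$, then the subring $\sum_jp^{Nj}B_j\subset B$ has an $E_k$-realization over $P$.

*Proof.* **Step 1: two base rings.** Put $T_w=\Gamma^{Nw}\otimes P$. Then $T_0=P$, and $\pi_0T=\bar P[u]$ with $u=p^Nt$. Define the graded $E_\infty$-ring

$$U=P\times_{\bar P}\bar P[u].$$

Projection to weight $0$ and truncation give a map $T\to U$. Its fiber $I$ has $I_0=0$, and $I_j=\tau_{\ge1}\Gamma^{Nj}\otimes P$ for $j\ge1$. Since $Nj>(khj-1)(1+1/q)$, Proposition 3.1 shows that

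$$I_j\text{ is }(khj-1)\text{-connective.}\tag{5.1}$$

It is also $1$-connective.

**Step 2: an algebra over $U$.** The Rees algebra $\mathcal R=\bigoplus_jB_ju^j$ is free over $\bar P[u]$, and $\mathcal R/u=\operatorname{gr}B$. Form the graded $E_k$-$U$-algebra

$$A=H\times_{\operatorname{gr}B}\mathcal R .$$

Choose a homogeneous basis of $\operatorname{gr}B$ and lift it to $\mathcal R$. This gives classes in $\pi_0A$, and so a map from a free graded $U$-module to $A$. The map is an equivalence, because it is the pullback of the corresponding equivalences over $P$, $\bar P$ and $\bar P[u]$. Therefore $\pi_0A=\mathcal R$ and $P\otimes_UA\simeq H$.

**Step 3: lifting to $T$.** We construct a sequence of connected graded $E_k$-$T$-algebras $X^{(w)}$ and compatible maps $\varphi_w:U\otimes_TX^{(w)}\to A$ with two properties:

* $\varphi_w$ is an equivalence in weights $\le w$;
* $P\otimes_U\varphi_w$ is the map $H^{(w)}\to H$ of §2.

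Start with $X^{(0)}=T$. Suppose $X=X^{(w-1)}$ has been constructed. The fiber of $\varphi_{w-1}$ is a $U$-module concentrated in weights $\ge w$. Base change to $P$ does not alter its weight $w$ part, so this part is $C_w(H)$. We claim that the fiber inclusion

$$c:C_w(H)\to(U\otimes_TX)_w$$

lifts to $X_w$. The obstruction lies in

$$[C_w(H),\ \Sigma(I\otimes_TX)_w]_P.\tag{5.2}$$

Filter the $T$-module $I$ by weight. This gives $(I\otimes_TX)_w$ a finite filtration with quotients

$$I_j\otimes_P(P\otimes_TX)_{w-j}\simeq I_j\otimes_PH_{w-j},\qquad1\le j\le w.$$

Such a quotient vanishes unless $w-j\le h$, and in that case $w-1\le j+h-1\le hj$. By (5.1), the target in (5.2) is therefore $k(w-1)$-connective. By Lemma 2.2, the source has dimension $\le k(w-1)-1$. So the group (5.2) is zero.

Choose a lift $\tilde c$ and put $X^{(w)}=X/\!/\tilde c$. Base change preserves cell attachments, so $U\otimes_TX^{(w)}=(U\otimes_TX)/\!/c$. The canonical nullhomotopy of the image of $c$ in $A_w$ defines $\varphi_w$. The first property follows from (2.1), and the second from the definition of $H^{(w)}$.

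**Step 4: specializing.** Now let $X=\operatorname{colim}X^{(w)}$, so that $U\otimes_TX\simeq A$. The filtration in Step 3 shows that $I\otimes_TX$ is $1$-connective. Hence $\pi_0X\cong\mathcal R$ as a $\bar P[u]$-algebra.

The chosen basis of $\mathcal R$ defines a map from a free graded $T$-module to $X$. Its cofiber vanishes after base change to $P$. Considering the lowest nonzero weight shows that the cofiber itself vanishes. So $X$ is free over $T$.

Forget the grading and base change along the $E_\infty$-map $T\to P[t]\to P$ that sets $t=1$. The result is an $E_k$-realization of $\mathcal R/(u-p^N)$. A basis element $eu^j$ of $\mathcal R$ maps to $p^{Nj}e\in B$, and these images form a basis of $\sum_jp^{Nj}B_j$. Thus $\mathcal R/(u-p^N)$ is the required ring. ∎

## 6. Proofs of Theorems A and C

An $E_{k+1}$-ring map $P\to R$ induces an $E_k$-monoidal base change functor on modules [HA, §§4.8.5, 5.1.4]. This functor preserves free modules, which gives the following lemma.

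**Lemma 6.1.** Let $P\to R$ be an $E_{k+1}$-map between $E_\infty$-rings, with $1\le k\le\infty$. If $B$ has an $E_k$-realization over $P$, then $\pi_0R\otimes_{\pi_0P}B$ has one over $R$.

We also need to assemble realizations at different primes.

**Lemma 6.2.** Let $G$ be a connective $E_\infty$-ring with $G\otimes\mathbb Q$ discrete. Let $B$ be a finite free commutative $\pi_0G$-algebra, and let $\Pi$ be a finite set of primes. Suppose $B[\Pi^{-1}]$ is étale over $\pi_0G[\Pi^{-1}]$, and $B_{(p)}$ has an $E_k$-realization over $G_{(p)}$ for each $p\in\Pi$. Then $B$ has an $E_k$-realization over $G$.

*Proof.* Let $X_p$ be the given realizations, and let $X_0$ be the étale realization of $B[\Pi^{-1}]$. Their rationalizations are discrete, so each is identified with $B\otimes\mathbb Q$ as an $E_k$-$G$-algebra. Let $X$ be the fiber product of $X_0$ and all the $X_p$ over $B\otimes\mathbb Q$.

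A basis of $B$ gives compatible classes at every vertex of this diagram, so it lifts to $\pi_0X$. The resulting map $G^{\oplus n}\to X$ exhibits each vertex as the corresponding localization of $G^{\oplus n}$. Every spectrum is the limit of this diagram of its localizations, by the exact sequence

$$0\to\mathbb Z\to\mathbb Z[\Pi^{-1}]\times\prod_{p\in\Pi}\mathbb Z_{(p)}\to\prod_{p\in\Pi}\mathbb Q\to0 .$$

Hence $G^{\oplus n}\simeq X$. The ring map $\pi_0X\to B[\Pi^{-1}]\times\prod_pB_{(p)}$ identifies $\pi_0X$ with the diagonal copy of $B$. ∎

**Proof of A(2) and A(4).** The $E_\infty$-map $\mathbb S[t]\to\mathbb S[y]$, $t\mapsto y^n$, realizes $\mathbb Z[t][y]/(y^n-t)$. Theorem B gives a map $\mathbb S[t]\to R$ with $t\mapsto a$, which is $E_{k+1}$ in case (2) and $E_\infty$ in case (4). Apply Lemma 6.1. For $R/a$, base change the augmentation $\mathbb S[t]\to\mathbb S$, $t\mapsto0$, instead. ∎

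**Proof of A(1).** Let $G$ be the free $E_\infty$-ring over $\mathbb S$ on a degree $0$ class $x$, with $x$ inverted. Then $\pi_0G=\mathbb Z[x^{\pm1}]$, and $G\otimes\mathbb Q$ is discrete. Put

$$B=\mathbb Z[x^{\pm1}][y]/(y^n-mx).$$

This algebra is étale after inverting $mn$. At each prime dividing $mn$, it has an $E_k$-realization by A(2). Lemma 6.2 gives a realization over $G$. Base change along the $E_\infty$-map $G\to R$ with $x\mapsto\alpha$. ∎

**Proof of A(3).** Put $M=M_p(k(n-1))$. Write $c_i=p^{iM}a_i$ with $a_i\in p^{N_p(k+1)}\pi_0R$. Each $a_i$ is $E_{k+1}$-strict by Theorem B. Tensor the corresponding maps and compose with the $E_\infty$-multiplication $R^{\otimes n}\to R$. This gives an $E_{k+1}$-map

$$P=S[t_1,\dots,t_n]\to R,\qquad t_i\mapsto a_i .$$

Filter $B=\bar P[z]/(z^n+t_1z^{n-1}+\dots+t_n)$ by degree in $z$, so that $h=n-1$. Its associated graded ring is $\bar P[z]/z^n$. This is realized by the $P$-algebra of the graded pointed commutative monoid $\{0,1,z,\dots,z^{n-1}\}$. Proposition 5.1 therefore realizes the subring generated by $y=p^Mz$, which is

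$$\bar P[y]/(y^n+p^Mt_1y^{n-1}+\dots+p^{nM}t_n).$$

Apply Lemma 6.1. ∎

**Proof of Theorem C.** For (1), use Proposition 5.1 with $P=S$, $h=1$, $B_0=\Lambda$ and $B_1=B$. The associated graded ring is the trivial square-zero extension of $\Lambda$ by the free module $B/\Lambda$. It is realized by a trivial square-zero extension of $S$.

For (2), the ring $\mathbb Z+m\mathcal O_K$ becomes étale after inverting the ramified primes. At a ramified prime, part (1) applies. Use Lemma 6.2 with $G=\mathbb S$. ∎

For the example $\mathbb Z[2^Ni]=\mathbb Z[y]/(y^2+4^N)$, the last clause of B(1) shows that $-4^N\in\pi_0\mathbb S_{(2)}$ is $E_{k+1}$-strict when $2N\ge\frac32(k+1)$. Lemmas 6.1 and 6.2 then give the realization claimed in the introduction.

The map (4.4) is graded, so it also applies to Lawson's strict gradings.

**Proposition 6.3.** Let $\mathcal C$ be a $p$-local, stable, presentably symmetric monoidal $\infty$-category. Let $w\mapsto J^{\otimes w}$ be a symmetric monoidal functor $\mathbb N\to\mathcal C$, and let $a:J^{\otimes n}\to\mathbf 1$ be divisible by $p^{N_p(k+1)}$. Then $\bigoplus_{i=0}^{n-1}J^{\otimes i}$ has an $E_k$-algebra structure in which the $n$-th power of the inclusion of $J$ is $a$.

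*Proof.* Write $a=p^Nx$ with $N=N_p(k+1)$. Let $\Phi$ be the colimit-preserving symmetric monoidal functor from graded $p$-local spectra to $\mathcal C$ with $\Phi(S(w))=J^{\otimes nw}$. Then $\Phi(F)$ is the free $E_\infty$-algebra on $J^{\otimes n}$, so $x$ defines a map $\Phi(F)\to\mathbf 1$. Composing with the image of (4.4) gives an $E_{k+1}$-map $\bigoplus_wJ^{\otimes nw}\to\mathbf 1$ extending $a$.

The $E_\infty$-algebra $\bigoplus_wJ^{\otimes w}$ is, as a module over $\bigoplus_wJ^{\otimes nw}$, free on $\bigoplus_{i<n}J^{\otimes i}$. Base change it along this map. ∎

For example, even suspensions give strict gradings over any $E_\infty$-$MU$-algebra $R$ [La]. So if $R$ is $p$-local, one can adjoin to $R$, as an $E_k$-algebra, an $n$-th root of any element of $p^{N_p(k+1)}\pi_{2jn}R$. The homotopy of $R$ need not be even.

## 7. Proof of Theorem D

We use a truncated form of the $K(1)$-local power operation of McClure and Hopkins. Such truncated operations on $E_k$-rings also appear in [Su, §6]. We construct the version we need.

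**Proposition 7.1.** Let $e\ge1$. Let $X$ be an $E_{2e}$-ring whose underlying spectrum is a finite sum of copies of $\mathbb S_{(p)}$, and put $B=\pi_0X$. There is a ring map $\psi:B\to B/p^e$ with $\psi(a)\equiv a^p\pmod p$.

*Proof.* For $e=1$, take the Frobenius. Otherwise put $\ell=2e-1$. Let $Y$ be the ordered configuration space of $p$ points in $\mathbb R^\ell$, and let $V=Y/\Sigma_p$. Write $KU_p$ for $p$-complete complex $K$-theory.

**Step 1: the ring $KU_p^0(V)$.** By Atiyah's theorem [At], $KU_p^0(B\Sigma_p)$ is free over $\mathbb Z_p$ on $1$ and the permutation representation $\rho$. Its elements are determined by their characters at the identity and at a $p$-cycle. So $z=\rho-p$ generates the reduced group, and $z^2=-pz$.

For odd $\ell$, the map $H^*(B\Sigma_p;\mathbb F_p)\to H^*(V;\mathbb F_p)$ is an isomorphism in degrees at most $(\ell-1)(p-1)=(e-1)q$, and the target vanishes in higher degrees. For odd $p$ this is F. Cohen's computation [Co, §5]. For $p=2$ it follows from $V\simeq\mathbb{RP}^{\ell-1}$.

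The reduced $\mathbb Z_p$-cohomology of $B\Sigma_p$ is $\mathbb Z/p$ in each positive degree divisible by $q$, and zero otherwise. Comparing Bocksteins, that of $V$ is $\mathbb Z/p$ in degrees $q,2q,\dots,(e-1)q$, and restriction is onto. Both Atiyah–Hirzebruch spectral sequences collapse by evenness. Therefore

$$KU_p^0(V)=\mathbb Z_p\oplus(\mathbb Z/p^{e-1})\,z .$$

Define a ring map $\chi:KU_p^0(V)\to\mathbb Z/p^e$ by $\chi(z)=-p$. Then $\chi(\rho)=0$. Modulo $p$, the map $\chi$ is restriction to a point.

**Step 2: the power operation.** The underlying $E_\ell$-structure of $X$ gives a total $p$-th power operation $\mathcal P:B\to X^0(V)$. We have $\mathcal P(1)=1$, and $\mathcal P(a)$ restricts to $a^p$ at a point. Since $X$ is an $E_{\ell+1}$-ring, its multiplication $X\otimes X\to X$ is an $E_\ell$-map. Hence $\mathcal P(ab)=\mathcal P(a)\mathcal P(b)$.

Decomposing the extended power of a wedge of two spheres gives

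$$\mathcal P(a+b)=\mathcal P(a)+\mathcal P(b)+\sum_{0<i<p}\operatorname{tr}_i(c_i).$$

Here $c_i\in X^0(Y/(\Sigma_i\times\Sigma_{p-i}))$, and $\operatorname{tr}_i$ is the transfer to $V$.

The pullback of $c_i$ to $Y$ extends over the ordered configuration space of $\mathbb R^{\ell+1}$. The inclusion of $Y$ in that space is nullhomotopic, so the pullback is the constant class $a^ib^{p-i}$. Pullback to $Y$ is injective, because the covering has degree prime to $p$. Thus $c_i$ is constant, and $\operatorname{tr}_i(c_i)=a^ib^{p-i}\operatorname{tr}_i(1)$.

In $KU_p^0(V)$, the class $\operatorname{tr}_i(1)$ comes from the permutation representation on $i$-element subsets. By characters it equals $\frac1p\binom pi\rho$, which $\chi$ kills. It follows that

$$\psi:\ B\xrightarrow{\mathcal P}X^0(V)\to(X\otimes KU_p)^0(V)=B\otimes KU_p^0(V)\xrightarrow{1\otimes\chi}B/p^e$$

is a ring map, and it reduces to the Frobenius modulo $p$. ∎

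Let $W=W(\overline{\mathbb F}_p)$ be the ring of Witt vectors.

**Corollary 7.2.** If $B\ne0$ in Proposition 7.1, there is a ring map $B\to W/p^e$.

*Proof.* The map $\psi$ induces an endomorphism of the finite ring $B/p^e$. Some positive power $\psi^j$ is idempotent. Its image $B'$ is a nonzero retract of $B/p^e$, so it is free over $\mathbb Z/p^e$. On $B'/p$, the map $\psi^j$ is both the identity and the $p^j$-th power map. So $B'/p$ is reduced, and hence is a product of finite fields. Thus $B'$ is finite étale over $\mathbb Z/p^e$, and any map $B'\to\overline{\mathbb F}_p$ lifts to $W/p^e$. ∎

**Proof of Theorem D.** Put $e=\lfloor k/2\rfloor$. We may assume $e\ge1$.

(1) Corollary 7.2 gives $\beta\in W$ with $v_p(\beta^n-a)\ge e$. Since $n\nmid v_p(a)$, the elements $\beta^n$ and $a$ have different valuations. Hence $e\le v_p(\beta^n-a)\le v_p(a)$.

(2) Choose $\theta\in\mathcal O_K$ generating $K$, with minimal polynomial $f$ of degree $n=[K:\mathbb Q]$. The polynomial $f$ has no root in $W[1/p]$, since a root would determine an unramified prime of $K$ above $p$. The complete field $W[1/p]$ is closed in a splitting field of $f$, so each root has positive distance from it. Hence there is $c\ge0$ with $v_p(f(\gamma))\le c$ for all $\gamma\in W[1/p]$.

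An order of index $m$ contains $m\theta$, which is a root of the monic integer polynomial $m^nf(y/m)$. Apply Corollary 7.2 to the $p$-localization of the realization. We get $\beta\in W$ with

$$e\le v_p\big(m^nf(\beta/m)\big)\le n\,v_p(m)+c .$$

Finally, let $f=y^2+1$ and $p=2$. If $v_2(f(\gamma))>0$, then $\gamma\in1+2W$, and so $f(\gamma)\equiv2\pmod4$. Thus $c=1$ works. ∎
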